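\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pf}{\mathcal{P}\!f}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Grob}{\operatorname{Grob}}
\DeclareMathOperator{\trop}{trop}

\title{Multitriangulations and totally positive Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crespo Ruiz and Santos embedded the complex of $k$-triangulations of the $n$-gon in the positive tropicalization of the variety $\Pf_k(n)$ of antisymmetric matrices of rank at most $2k$. Their inclusion is strict in general. We obtain an equality for all $k$ and $n$. Call a matrix of rank $2k$ \emph{totally positive} if each of its principal Pfaffians of degree at most $k$ has the sign with which the crossing monomial occurs in it. These matrices tropicalize exactly to the cone over the extended multiassociahedron. For $k=1$ this is the theorem of Speyer and Williams.

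We deduce this from a sharp statement about real matrices. On the Lagrangian part of the boundary of the totally positive set, the amoeba lies at Hausdorff distance exactly $\log(2\cos\frac{\pi}{2k+2})$ from the multiassociahedral fan, for every $n\ge 2k+2$. Moreover, prescribed cross-ratios larger than $4\cos^2\frac{\pi}{2k+2}$ are realized there if and only if their edges contain no $(k+1)$-crossing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $k\ge1$ and $n\ge 2k+2$, and label the vertices of a convex $n$-gon by the integers modulo $n$. An \emph{edge} is a pair of distinct vertices, and its \emph{length} is their cyclic distance. A \emph{$(k+1)$-crossing} consists of $k+1$ edges that cross pairwise in the interior of the polygon. A set of edges that contains none is \emph{$(k+1)$-free}.

\subsection*{Multiassociahedra}

The $(k+1)$-free sets form a simplicial complex, the \emph{extended multiassociahedron}, whose facets are the \emph{$k$-triangulations}. Only edges of length greater than $k$ occur in $(k+1)$-crossings. They are called \emph{relevant}, and we write $E$ for the set of them. The subcomplex induced on $E$ is the \emph{multiassociahedron}. Jonsson showed that it is a sphere of dimension $D-1$, where
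\[
D:=k(n-2k-1);
\]
see \cite{Stump,KM} for a proof through subword complexes. Hence the fan
\[
\Sigma_k(n):=\{y\in\R_{\ge0}^E : \text{the support of $y$ is $(k+1)$-free}\}
\]
is homeomorphic to $\R^D$. For work on realizing these spheres by complete fans or polytopes see \cite{CS2,BGS} and the references there.

\subsection*{Tropical Pfaffians and positivity}

Let $\Pf_k(n)$ be the variety of antisymmetric $n\times n$ matrices of rank at most $2k$. We use the max convention for its tropicalization, and denote by $\trop^+$ the positive part in the sense of \cite{SW}. Following \cite{CS}, for $v\in\R^{\binom{[n]}2}$ put
\begin{equation}\label{eq:w}
w_{ab}(v):=\tfrac12\,(v_{a,b}+v_{a+1,b+1}-v_{a,b+1}-v_{a+1,b}),
\end{equation}
with $v_{a,a}=0$. These are linear coordinates. The \emph{four-point positive cone} $\FP_n$ is given by $w_e\ge0$ for all edges $e$ of length at least two. Its lineality space consists of the vectors $v_{ij}=\tau_i+\tau_j$.

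Jonsson and Welker \cite{JW} proved that the $(k+1)$-crossings generate an initial ideal of $\Pf_k(n)$. Crespo Ruiz and Santos found that the corresponding Gr\"obner cone $\Grob_k(n)$ contains $\FP_n$, and proved the following.

\begin{theorem}[\cite{CS}]\label{thm:CS}
We have $\Grob_k(n)\cap\trop(\Pf_k(n))\subset\trop^+(\Pf_k(n))$. A vector $v\in\FP_n$ lies in $\trop(\Pf_k(n))$ if and only if $w(v)$ has $(k+1)$-free support.
\end{theorem}

For $k=1$ the inclusion is an equality, by Speyer and Williams \cite{SW}: the associahedron \emph{is} the tropicalization of the positive Grassmannian of planes. Equality already fails for $k=2$ and $n=6$ \cite{CS}. So in Theorem~\ref{thm:CS} it is the intersection with a cone that singles out the multiassociahedron, and positivity alone does not.

\subsection*{This paper}

We extend the equality of Speyer and Williams to every $k$, by asking for positivity of all Pfaffians and not only of the entries. For $U=\{i_1<\dots<i_{2r}\}\subset[n]$ let
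\[
P_U(X):=(-1)^{\binom r2}\operatorname{Pf}\big((x_{ij})_{i,j\in U}\big).
\]
The sign gives coefficient $+1$ to the crossing monomial $x_{i_1i_{r+1}}\cdots x_{i_ri_{2r}}$.

\begin{definition}
The \emph{totally positive part} $\Pf_k^{>0}(n)$ consists of the real matrices $X\in\Pf_k(n)$ with $P_U(X)>0$ for every set $U$ of even size at most $2k$. Its tropicalization is its logarithmic limit set \cite{Ale}, that is, the set of limits of sequences $T_m^{-1}\log X_m$ with $X_m\in\Pf_k^{>0}(n)$ and $T_m\to\infty$. Here $\log X=(\log x_{ij})_{i<j}$.
\end{definition}

For $k=1$ this is the cone over the positive Grassmannian.

\begin{theorem}\label{thm:trop}
For all $k\ge1$ and $n\ge2k+2$,
\[
\trop(\Pf_k^{>0}(n))=\FP_n\cap\trop(\Pf_k(n))
=\{v\in\FP_n: w(v)\text{ has $(k+1)$-free support}\}.
\]
\end{theorem}

Thus the whole tropicalization is the cone over the extended multiassociahedron, with the edges of length one spanning the lineality space. We derive this from a more precise result, in which no limit is taken and the irrelevant edges are absent.

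\begin{definition}
Let $\LL_k(n)$ be the set of real matrices $X\in\Pf_k(n)$ such that, for $i<j$, we have $x_{ij}=0$ on edges of length less than $k$ and $x_{ij}>0$ on edges of length $k$, and such that $P_U(X)>0$ whenever $|U|=2k$. Let $\MM_k(n)$ be its quotient by the \emph{scalings} $x_{ij}\mapsto s_is_jx_{ij}$, with $s_i>0$.
\end{definition}

We will see that $\LL_k(n)$ lies in the closure of $\Pf^{>0}_k(n)$, and that its entries on edges of length at least $k$ are positive. So every relevant edge has a \emph{cross-ratio}
\[
\chi_e(X):=\exp(2w_e(X)),\qquad\text{where } w_e(X):=w_e(\log X).
\]
The image of $w\colon\MM_k(n)\to\R^E$ is the \emph{amoeba} of $\MM_k(n)$. Put
\[
c_k:=\log\Big(2\cos\frac{\pi}{2k+2}\Big)<\log 2 .
\]

\begin{theorem}\label{thm:amoeba}
Let $k\ge1$ and $n\ge 2k+2$.
\begin{enumerate}
\item $\MM_k(n)$ is homeomorphic to $\R^D$, and
\[
\Psi(X):=\big(\max\{w_e(X)-c_k,\,0\}\big)_{e\in E}
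\]
is a proper map of degree $\pm1$ from $\MM_k(n)$ onto $\Sigma_k(n)$.
\item In the maximum norm, the Hausdorff distance between the amoeba of $\MM_k(n)$ and $\Sigma_k(n)$ is exactly $c_k$.
\end{enumerate}
\end{theorem}

In \cite{CS} it is shown that generic entries on a $(k+1)$-free graph can be completed to a matrix of rank at most $2k$ over an algebraically closed field. Part (1) immediately gives a counterpart for cross-ratios, with real positive completions and no genericity assumption.

\begin{corollary}
Let $G\subset E$, and let $z_e>4\cos^2\frac{\pi}{2k+2}$ for each $e\in G$. There is an $X\in\LL_k(n)$ with $\chi_e(X)=z_e$ for all $e\in G$ if and only if $G$ is $(k+1)$-free.
\end{corollary}

The matrices in $\LL_k(n)$ are Gram matrices of \emph{Lagrangian configurations}. These configurations and their cross-ratios were introduced by Conley and Ovsienko \cite{CO}, who studied the case $n=2k+2$ in detail. The easy inclusion in Theorem~\ref{thm:trop} is analogous to the restrictions on crossings that Reid \cite{Reid} found for limits of Hitchin representations. Our constant has a precedent in the theorem of Katkova and Vishnyakova \cite{KV} that a positive $m\times m$ matrix is totally positive if \emph{all} its adjacent cross-ratios exceed $4\cos^2\frac{\pi}{m+1}$.

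Section~\ref{sec:lag} parametrizes $\LL_k(n)$ and writes its entries as sums over paths. Section~\ref{sec:trop} proves the two theorems.

\begin{remark}
The map $\Psi$ is not linear, and we claim nothing about polytopality. We also do not describe the rest of $\trop^+(\Pf_k(n))$.
\end{remark}

\section{Positive Lagrangian matrices}\label{sec:lag}

\subsection{Cyclic symmetry and Pl\"ucker coordinates}

We extend an antisymmetric matrix to all integer indices by $x_{i+n,j}=x_{i,j+n}=-x_{ij}$. Then $x_{j,i+n}=x_{ij}$ and, more generally, $P_U$ does not change when the smallest element $i$ of $U$ is replaced by $i+n$. Hence $\LL_k(n)$ is invariant under the rotation $x_{ij}\mapsto x_{i+1,j+1}$.

If $X$ has rank $2k$ we write $x_{ij}=\omega(p_i,p_j)$, for vectors $p_i=-p_{i+n}$ in a symplectic space $(V,\omega)$ of dimension $2k$. For a suitable volume form, the $P_U$ with $|U|=2k$ are the maximal minors of $(p_1,\dots,p_n)$.

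We use three standard facts about the maximal minors of a real $m\times N$ matrix and the positive Grassmannian $\mathrm{Gr}_{>0}(m,N)$.
\begin{itemize}
\item[(G1)] If all maximal minors are nonnegative and those on cyclic intervals are positive, then all are positive. This is because a positroid cell is determined by its Grassmann necklace \cite[\S\S16--17]{Pos}.
\item[(G2)] If the maximal minors on all unions of an initial interval (possibly empty) and one more interval are positive, then all are positive. This is the criterion of initial minors; see \cite{FZ}.
\item[(G3)] $\mathrm{Gr}_{>0}(m,N)$ is an open cell, and its quotient by positive column scalings is homeomorphic to $\R^{(m-1)(N-m-1)}$ \cite{Pos,SW}.
\end{itemize}

\begin{lemma}\label{lem:closed}
If $X$ is a limit of matrices in $\LL_k(n)$ and $x_{i,i+k}\neq0$ for all $i$, then $X\in\LL_k(n)$.
\end{lemma}

\begin{proof}
The only matching of $2k$ consecutive integers in which all pairs differ by at least $k$ is the crossing one. Hence
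\begin{equation}\label{eq:solid}
P_{[i,i+2k-1]}(X)=\prod_{j=i}^{i+k-1}x_{j,j+k}>0 .
\end{equation}
So $X$ has rank $2k$, and (G1) applies.
\end{proof}

\begin{example}[The regular polygon]\label{ex:regular}
Let $f(s)=\prod_{|r|<k}\sin\frac{\pi(s+r)}n$ and $x_{ij}=f(j-i)$. The function $f$ is odd, satisfies $f(s+n)=-f(s)$, vanishes at the integers with $|s|<k$, and is positive at $k$. Every row of $X$ is a homogeneous polynomial of degree $2k-1$ in $\cos\frac{\pi j}n$ and $\sin\frac{\pi j}n$. By \eqref{eq:solid}, the rows span this $2k$-dimensional space of polynomials. Its Pl\"ucker coordinates are the Vandermonde products $\prod_{i<j\in U}\sin\frac{\pi(j-i)}n>0$. Thus $X\in\LL_k(n)$.

For $n=2k+2$ the relevant edges form a single $(k+1)$-crossing. Since $f(k+2)=f(k)$, each of them has $w_e(X)=\log\big(f(k+1)/f(k)\big)=c_k$.
\end{example}

\subsection{A parametrization by $k+1$ rows}

Let $\BB_n$ be the set of real matrices $B=(b_{ij})$, with $0\le i\le k$ and $k\le j\le n$, such that:
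\begin{itemize}
\item $b_{ij}=0$ outside the \emph{band} $k\le j-i\le n-k$, and $b_{ij}>0$ if $j-i\in\{k,n-k\}$;
\item all maximal minors are positive;
\item $b_{0,k}=b_{k,n}$.
\end{itemize}

\begin{lemma}\label{lem:band}
Let $B\in\BB_n$. Every minor of $B$ with consecutive rows, consecutive columns and diagonal inside the band is positive.
\end{lemma}

\begin{proof}
Suppose that the minor omits the first $r$ and the last $s$ rows. Add the first $r$ and the last $s$ columns of $B$ to its columns. The added columns are supported in the omitted rows, where they form two triangular blocks with positive diagonal. So the resulting maximal minor is a positive multiple of the given one.
\end{proof}

\begin{proposition}\label{prop:band}
The map $X\mapsto B(X):=(x_{ij})_{0\le i\le k\le j\le n}$ is a homeomorphism from $\LL_k(n)$ to $\BB_n$.
\end{proposition}

\begin{proof}
Let $X\in\LL_k(n)$. The functionals $\omega(p_i,\cdot)$, for $0\le i\le k$, are independent and vanish on $p_1,\dots,p_{k-1}$. They are therefore coordinates on $V/\langle p_1,\dots,p_{k-1}\rangle$, and the maximal minor of $B(X)$ on columns $J$ is a fixed multiple of $P_{[k-1]\cup J}$. The first maximal minor is triangular and positive. Hence $B(X)\in\BB_n$.

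Conversely, let $B\in\BB_n$. Let $p_0,\dots,p_{2k-1}$ be the standard basis of $\R^{2k}$. Define $\omega$ by making the first $k$ and the last $k$ of these vectors span isotropic subspaces, with $\omega(p_i,p_j)=b_{ij}$ for $i<k\le j$. This block is triangular and invertible, so $\omega$ is symplectic. For $j=2k,\dots,n$ define $p_j$ recursively by
\begin{equation}\label{eq:rec}
\omega(p_i,p_j)=b_{ij}\quad(0\le i\le k),\qquad
\omega(p_l,p_j)=0\quad(j-k<l<j).
\end{equation}
This system is nonsingular. Indeed, take a linear relation among $p_0,\dots,p_k$ and $p_{j-k+1},\dots,p_{j-1}$, and pair it with $p_1,\dots,p_{k-1}$. The first group drops out. The coefficients of the second group then vanish by Lemma~\ref{lem:band}, and the first group is independent.

The vector $-p_0$ solves \eqref{eq:rec} for $j=n$, so $p_n=-p_0$. Let $X(B)$ be the Gram matrix of $p_1,\dots,p_n$. It depends continuously on $B$, has rank $2k$, and vanishes on edges of length less than $k$. We have $B(X(B))=B$ and, by uniqueness in \eqref{eq:rec}, $X(B(X))=X$ for $X\in\LL_k(n)$.

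No entry of $X(B)$ on an edge of length $k$ vanishes. If the edge meets $\{0,\dots,k\}$, the entry is on the border of the band. Otherwise the edge is $\{i,i+k\}$ with $k<i<n-k$. The vectors $p_i,\dots,p_{i+k}$ are then independent, because their columns in $B$ are. If $x_{i,i+k}$ were zero, they would span an isotropic subspace of dimension $k+1$, which is impossible.

By Lemma~\ref{lem:closed}, the open set $\{B\in\BB_n: X(B)\in\LL_k(n)\}$ is therefore closed. It is nonempty by Example~\ref{ex:regular}. It remains to see that $\BB_n$ is connected. Every point of $\mathrm{Gr}_{>0}(k+1,n-k+1)$ has a basis satisfying the first two conditions for $\BB_n$, unique up to positive row scalings. Namely, $b_{ij}$ is the Pl\"ucker coordinate on the first $i$ columns, column $j$, and the last $k-i$ columns. The third condition fixes the scale of the last row. Hence
\begin{equation}\label{eq:Gr}
\BB_n\cong \mathrm{Gr}_{>0}(k+1,n-k+1)\times\R_{>0}^k ,
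\end{equation}
which is connected by (G3).
\end{proof}

Let $T_0$ be the set of relevant edges that meet $\{0,\dots,k-1\}$. It is $(k+1)$-free and has $D$ elements, so it is a facet of the multiassociahedron.

\begin{corollary}\label{cor:cell}\ 
\begin{enumerate}
\item If $X\in\LL_k(n)$, then $x_{ij}>0$ for $k\le j-i\le n-k$, and $w_e(X)>0$ for $e\in E$.
\item $\MM_k(n)$ is homeomorphic to $\R^D$, and $w\colon\MM_k(n)\to\R^E$ is proper.
\item The map $(w_e)_{e\in T_0}\colon\MM_k(n)\to\R^{T_0}$ is injective. Its image contains $(\tau,\dots,\tau)$ for all large $\tau$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows by rotation from Lemma~\ref{lem:band}, applied to minors of sizes one and two.

For (2), row factors $r_i$ and column factors $s_j$ preserve $\BB_n$ exactly when $r_0s_k=r_ks_n$. Replacing them by $\lambda r_i$ and $s_j/\lambda$, we can assume that $r_k=s_k$, and then $r_0=s_n$. So these are precisely the transformations induced by scalings of $X$. By \eqref{eq:Gr} and (G3), $\MM_k(n)\cong\R^D$.

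Now let $v$ be a vector indexed by the edges of length at least $k$, with $w_e(v)=0$ for all $e\in E$. On the strip $k\le j-i\le n-k$ of $\Z^2$ we then have $v_{ij}=\rho_i+\sigma_j$. The symmetry $v_{j,i+n}=v_{ij}$ gives $\sigma_j-\rho_j=\sigma_{i+n}-\rho_i$ throughout the strip, so $\sigma_j-\rho_j$ is constant. Hence $v_{ij}=\tau_i+\tau_j$, with $\tau$ of period $n$. That is, the kernel of the linear map $w$ consists of the logarithms of scalings. If $w(X_m)$ converges, we can therefore scale the $X_m$ so that their positive entries converge to positive limits. Lemma~\ref{lem:closed} then shows that $w$ is proper.

For (3), the $\chi_e$ with $e\in T_0$ are the cross-ratios of the adjacent $2\times2$ submatrices inside the band. They determine $B(X)$ up to row and column scalings, which gives injectivity. Finally, take $b_{ij}=e^{2\tau ij}$ in the band and zero elsewhere. The diagonal of every maximal minor lies in the band, and by the rearrangement inequality its term dominates as $\tau\to\infty$. Rescaling the last column gives, for large $\tau$, a matrix in $\BB_n$ with $w_e=\tau$ on $T_0$.
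\end{proof}

\begin{corollary}\label{cor:approx}
Let $X\in\LL_k(n)$ and $N\ge n$. There are matrices in $\LL_k(N)$ whose entries with $0\le i,j\le n$ are arbitrarily close to those of $X$.
\end{corollary}

\begin{proof}
It suffices to treat $N=n+1$. Let $R_0,\dots,R_k$ be the rows of $B=B(X)$. Form $B^\varepsilon$ by replacing $R_i$ with $R_i+\varepsilon R_{i+1}$ for $i<k$, and appending the column $(0,\dots,0,b_{0,k})^t$. For $\varepsilon>0$ it satisfies the first and third conditions for $\BB_{n+1}$.

Consider a maximal minor of $B^\varepsilon$, and let $s\ge0$ be largest such that it uses the last $s$ columns. It is a positive multiple of a minor on the first $k+1-s$ rows and some columns $J\subset[k,n-s]$. The same minor of $B$ is positive, as one sees by adding the last $s$ columns of $B$ to $J$. So $B^\varepsilon\in\BB_{n+1}$ for small $\varepsilon$. As $\varepsilon\to0$, its form $\omega$ and its systems \eqref{eq:rec} with $j\le n$ converge to those of $B$, and hence so do $p_0,\dots,p_n$.
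\end{proof}

\subsection{Lowering the rank}

Let $k\ge2$ and $X\in\LL_k(n)$, scaled so that $x_{0j}=1$ for $k\le j\le n-k$. The \emph{derived matrix} $X'$, of size $n-2$, is given by
\[
x'_{ij}:=-\omega(d_i,d_j),\qquad
d_j:=\begin{cases}
-p_j & 1\le j<k,\\
p_{j+1}-p_j & k\le j<n-k,\\
p_{j+1} & n-k\le j\le n-2.
\end{cases}
\]

\begin{lemma}\label{lem:derived}
We have $X'\in\LL_{k-1}(n-2)$. For every $J\subset[n-1]$ of odd size, $P_{\{0\}\cup J}(X)$ is a (possibly empty) sum of Pfaffians $P_I(X')$.
\end{lemma}

\begin{proof}
Let $|J|=2r-1$ and $J\cap[k,n-k]=\{j_1<\dots<j_s\}$. If $s=0$, the Pfaffian has a zero row. Otherwise replace $p_{j_2},\dots,p_{j_s}$ by the successive differences $p_{j_{l+1}}-p_{j_l}=\sum_{j_l\le i<j_{l+1}}d_i$, and expand along $p_0$. Only $p_{j_1}$ pairs nontrivially with $p_0$. The sign of this term is absorbed by the signs in $d_j=-p_j$ for $j<k$. Changing $\omega$ to $-\omega$ contributes $(-1)^{r-1}=(-1)^{\binom r2-\binom{r-1}2}$. Hence
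\begin{equation}\label{eq:pfsum}
P_{\{0\}\cup J}(X)=\sum_I P_I(X').
\end{equation}
Here $I$ consists of the $j\in J$ with $j<k$, the numbers $j-1$ for $j\in J$ with $j>n-k$, and one element from each interval $[j_l,j_{l+1})$.

All the $d_j$ lie in $p_0^\perp$, so $X'$ has rank at most $2k-2$. From the definition, $x'_{ij}=0$ if $0<j-i<k-1$, and $x'_{ij}=x_{i,j+1}$ if $j-i=k-1$ or $j-i\ge n-k-1$. This gives the required zero and positive entries.

Suppose that $|I|=2k-2$ and that $I$ meets $[k,n-k)$ in an interval, possibly empty. Then $P_I(X')$ is the only term of \eqref{eq:pfsum} for a suitable $J$, so it is positive. Order the indices of $X'$ cyclically, starting at $n-k$. The first $2k-2$ of them are exactly those outside $[k,n-k)$. So the sets just considered include all those in (G2), and $P_I(X')>0$ whenever $|I|=2k-2$.
\end{proof}

\begin{corollary}\label{cor:signs}
If $X\in\LL_k(n)$, then $P_U(X)\ge0$ for every $U$ of even size. Every principal submatrix $Y$ of $X$ of size $m\ge2k+2$ lies in the closure of $\Pf_k^{>0}(m)$.
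\end{corollary}

\begin{proof}
The first claim is clear for $k=1$. For $k\ge 2$, rotate so that $0\in U$, and use Lemma~\ref{lem:derived} and induction.

For the second claim let $C=(\varepsilon^{(i-j)^2})_{i,j\in[m]}$, with $0<\varepsilon<1$. All its minors are positive, and it tends to the identity as $\varepsilon\to0$. By multilinearity,
\[
P_U(CYC^t)=\sum_{U'}\det(C_{U,U'})\,P_{U'}(Y).
\]
Since $Y$ has rank $2k$, it has a nonzero principal Pfaffian of each even size up to $2k$. So $CYC^t\in\Pf_k^{>0}(m)$.
\end{proof}

A \emph{path} from $i$ to $j$ is a sequence of integers
\[
i=a_k\le\dots\le a_1\le a_0=b_0<b_1<\dots<b_k=j .
\]
We call $a_0$ its \emph{root}. Given numbers $t_{l,s}$, for $0\le l\le k$ and $s\in\Z$, the \emph{weight} of the path is $t_{0,a_0}\prod_{l=1}^k t_{l,a_l}t_{l,b_l}$.

\begin{corollary}\label{cor:paths}
For every $X\in\LL_k(n)$ there are numbers $t_{l,s}>0$ such that, whenever $k\le i<j\le n-k$, the entry $x_{ij}$ is the total weight of the paths from $i$ to $j$.
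\end{corollary}

\begin{proof}
Scalings can be absorbed in the $t_{k,s}$, so assume that $x_{0j}=1$ for $k\le j\le n-k$. For $k=1$ the Pl\"ucker relations give $x_{ij}=\sum_{i\le a<j}x_{a,a+1}$. For $k\ge2$ we have
\[
x'_{ab}=x_{a,b+1}+x_{a+1,b}-x_{ab}-x_{a+1,b+1}\qquad (k\le a<b<n-k).
\]
Since $x_{b,b+1}=0$, these telescope to $x_{ij}=\sum_{i\le a<b<j}x'_{ab}$. By induction, each of these $x'_{ab}$ is a sum over paths with parameter $k-1$. Take $t_{k,s}=1$.
\end{proof}

\section{The tropicalization of the totally positive part}\label{sec:trop}

\subsection{The amoeba of $\MM_k(n)$}

One more ingredient is needed. It is proved in Section~\ref{sec:crossing}.

\begin{lemma}\label{lem:crossing}
If $X\in\LL_k(n)$, then every $(k+1)$-crossing contains an edge $e$ with $w_e(X)\le c_k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:amoeba}]
By Lemma~\ref{lem:crossing}, $\Psi$ takes values in $\Sigma_k(n)$. By Corollary~\ref{cor:cell}(1),
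\begin{equation}\label{eq:close}
\|w(X)-\Psi(X)\|_\infty\le c_k .
\end{equation}
So Corollary~\ref{cor:cell}(2) shows that $\Psi$ is a proper map between two spaces homeomorphic to $\R^D$. It extends to their one-point compactifications, and thus has a degree.

The points of $\Sigma_k(n)$ with support $T_0$ form an open subset $O$. By Corollary~\ref{cor:cell}(3), the open set $\Psi^{-1}(O)$ is nonempty and $\Psi$ is injective on it. By invariance of domain, $\Psi$ is a local homeomorphism there. Hence some point has exactly one preimage, of local degree $\pm1$. The degree of $\Psi$ is therefore $\pm1$, and $\Psi$ is surjective. This proves (1).

Surjectivity and \eqref{eq:close} show that the Hausdorff distance is at most $c_k$. For the opposite inequality, apply Corollary~\ref{cor:approx} to the regular $(2k+2)$-gon of Example~\ref{ex:regular}. We get matrices in $\LL_k(n)$ for which $w_e$ is arbitrarily close to $c_k$ on all the edges $\{s,s+k+1\}$, $0\le s\le k$. These edges form a $(k+1)$-crossing, so every point of $\Sigma_k(n)$ vanishes on one of them.
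\end{proof}

\begin{example}
For $k=2$ and $n=6$, the vanishing of the Pfaffian reads
\[
\chi_{14}^{-1}+\chi_{25}^{-1}+\chi_{36}^{-1}=1 .
\]
At most two of the three cross-ratios can exceed $4\cos^2\frac\pi6=3$, and any two can be given arbitrary values above $3$. The multiassociahedron is the boundary of a triangle.
\end{example}

Knowing the degree also gives the analogue in type $B$.

\begin{corollary}
If $n$ is even, every centrally symmetric point of $\Sigma_k(n)$ is the image under $\Psi$ of a centrally symmetric point of $\MM_k(n)$.
\end{corollary}

\begin{proof}
The extension of $\Psi$ to the one-point compactifications commutes with the half-turn and is an isomorphism in cohomology modulo $2$. By Smith theory \cite[Chapter III]{Bre}, its restriction to the fixed sets is an isomorphism in \v{C}ech cohomology modulo $2$. The fixed set in the target is the suspension of the multiassociahedron of type $B$, which is a sphere \cite{CLS}. Hence the restriction is surjective.
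\end{proof}

\subsection{Restoring the irrelevant edges}

\begin{proof}[Proof of Theorem~\ref{thm:trop}]
The second equality is in Theorem~\ref{thm:CS}. If $X\in\Pf_k^{>0}(n)$, then $P_U(X)\ge0$ for $|U|=4$. That is,
\[
x_{ac}x_{bd}\ge x_{ab}x_{cd}+x_{ad}x_{bc}\qquad(a<b<c<d),
\]
and so $\log X\in\FP_n$. Logarithmic limits of points of a variety lie in its tropicalization. Hence $\trop(\Pf_k^{>0}(n))\subset\FP_n\cap\trop(\Pf_k(n))$.

Conversely, let $v\in\FP_n$ be such that $w(v)$ has $(k+1)$-free support, and let $T>0$. For each edge $\{a,b\}$ of length at least two, give weight $Tw_{ab}(v)$ to the edge $\{ka,kb\}$ of the $kn$-gon. This defines a point of $\Sigma_k(kn)$. By Theorem~\ref{thm:amoeba} it equals $\Psi(X)$ for some $X\in\LL_k(kn)$.

The submatrix $Y=(x_{ka,kb})_{a,b\in[n]}$ has positive entries above the diagonal. By Corollary~\ref{cor:signs} it lies in the closure of $\Pf_k^{>0}(n)$. For $\{a,b\}$ of length at least two, \eqref{eq:w} telescopes to
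\[
w_{ab}(Y)=\sum_{0\le r,s<k}w_{ka+r,\,kb+s}(X),
\]
where all the edges on the right are relevant. By \eqref{eq:close}, this differs from $Tw_{ab}(v)$ by at most $k^2c_k$. Scalings translate $\log Y$ along the lineality space of $\FP_n$, so after a scaling $\log Y-Tv$ is bounded independently of $T$. A small perturbation moves $Y$ into $\Pf_k^{>0}(n)$. Letting $T\to\infty$ gives $v\in\trop(\Pf_k^{>0}(n))$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:crossing}}\label{sec:crossing}

We interpret $k$ inverse cross-ratios as probabilities that random paths meet, and estimate as in Shearer's form of the local lemma \cite{She}. The remaining cross-ratio is handled by sorting two overlapping arrays, an operation taken from the cell transfer of Lam and Pylyavskyy \cite{LP}.

We use the following case of the theorem of Ahlswede and Daykin \cite{AD}. Let $t$ be a nonnegative function on a finite distributive lattice, with $t(\alpha)t(\beta)=t(\alpha\vee\beta)t(\alpha\wedge\beta)$, and extend it additively to subsets. Then any two subsets $A$ and $B$ satisfy
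\begin{equation}\label{eq:AD}
t(A)\,t(B)\le t(A\vee B)\,t(A\wedge B),
\end{equation}
where $A\vee B=\{\alpha\vee\beta:\alpha\in A,\ \beta\in B\}$, and similarly for $A\wedge B$.

Let the crossing consist of the edges $e_s=\{i_s,j_s\}$, with
\[
1\le i_0<\dots<i_k<j_0<\dots<j_k\le n .
\]
Put $\theta=\frac{\pi}{2k+2}$ and $u=1/(4\cos^2\theta)=e^{-2c_k}$, and let
\[
u_s=\frac{x_{i_{s-1}j_s}\,x_{i_sj_{s-1}}}{x_{i_{s-1}j_{s-1}}\,x_{i_sj_s}}\quad(1\le s\le k),
\qquad
u_0=\frac{x_{i_0i_k}\,x_{j_0j_k}}{x_{i_0j_0}\,x_{i_kj_k}} .
\]
For $s\ge1$, the number $-\frac12\log u_s$ is the sum of $w_{ab}(X)$ over $a\in[i_{s-1},i_s)$ and $b\in[j_{s-1},j_s)$. All these edges are relevant, so the sum is at least $w_{e_{s-1}}(X)$. In the same way, the intervals $[i_k,j_0)$ and $[j_k,i_0+n)$ give $-\frac12\log u_0\ge w_{e_k}(X)$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\max\{u_0,\dots,u_k\}\ge u .
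\end{equation}
This is a closed condition. By Corollary~\ref{cor:approx} with $N=n+2k$, followed by a rotation, we may assume that $X\in\LL_k(N)$ and that all the $i_s$ and $j_s$ lie in $[k,N-k]$. Corollary~\ref{cor:paths} then applies to all the entries involved.

\subsubsection*{Random paths}
Encode a path by the weakly increasing sequence
\[
(z_0,\dots,z_{2k})=(a_k,\dots,a_0,\ b_1-1,\dots,b_k-k).
\]
Draw it as the lattice path that occupies the segment $[z_{h-1},z_h]$ in row $h$, for $h=1,\dots,2k$. Its weight is carried by its endpoints and its vertical steps. Suppose that a second path, written with primes, starts further to the right. The two are disjoint if and only if $z_h<z'_{h-1}$ for all $h$, that is,
\begin{equation}\label{eq:disjoint}
a_{l-1}<a'_l\quad\text{and}\quad b_l\le b'_{l-1}\qquad(1\le l\le k).
\end{equation}

Choose independent random paths $\gamma^s$ from $i_s$ to $j_s$, for $0\le s\le k$, with probabilities proportional to their weights. Exchanging tails at the first common point shows that $\gamma^{s-1}$ and $\gamma^s$ meet with probability $u_s$. For an interval $I\subset[0,k]$ let $Z_I$ be the probability that the paths indexed by $I$ are disjoint, with $Z_\emptyset=1$. By \eqref{eq:disjoint}, it is enough that consecutive paths be disjoint.

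\subsubsection*{The remaining cross-ratio}
We claim that
\begin{equation}\label{eq:star}
Z_{[0,k]}\le u_0\,Z_{[1,k-1]} .
\end{equation}
Record a disjoint family $\gamma^s=(a^s_l,b^s_l)_l$, $0\le s\le k$, in two arrays with rows $0\le l\le k$:
\[
\alpha(l,s)=a_l^{s+l}\quad(0\le s+l\le k),\qquad
\beta(l,s)=b_l^s\quad(0\le s\le k).
\]
Both have the sequence of roots as row $0$. The definition of a path and \eqref{eq:disjoint} say exactly that each of the two arrays satisfies the inequalities
\begin{equation}\label{eq:inter}
\xi(l-1,s)<\xi(l,s),\qquad \xi(l,s)\le\xi(l-1,s+1)
\end{equation}
whenever both positions belong to its domain.

The two domains overlap in the triangle $s\ge0$, $s+l\le k$. Extend $\alpha$ by $+\infty$ and $\beta$ by $-\infty$ to their union, and form the pointwise maximum $\alpha\vee\beta$ and minimum $\alpha\wedge\beta$.

The array $\alpha\vee\beta$ is finite exactly on the domain of $\alpha$, and it satisfies \eqref{eq:inter} there. Inside the triangle this holds because both arrays do, and outside it nothing has changed. The only inequalities that link the two parts are $\alpha(l,-1)\le\alpha(l-1,0)$, whose right-hand sides can only have increased. Likewise, $\alpha\wedge\beta$ satisfies \eqref{eq:inter} on the domain of $\beta$. There the linking inequalities are $\beta(l-1,s)<\beta(l,s)$ with $s+l=k+1$, whose left-hand sides can only have decreased.

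Row $0$ is unchanged. In row $k$ the only common position is $(k,0)$, where the values $i_k<j_0$ are exchanged.

Fix the roots, and let $A$ and $B$ be the sets of all possible arrays $\alpha$ and $\beta$. Give an array $\xi$ with values in $[N]\cup\{\pm\infty\}$ the weight $t(\xi)=\prod_{l\ge1,\,s}t_{l,\xi(l,s)}$, where $t_{l,\pm\infty}=1$. Then \eqref{eq:AD} applies. By the above, any pair in $(A\vee B)\times(A\wedge B)$ records a disjoint family of paths with the same roots and with endpoints
\[
i_0\to i_k,\qquad i_s\to j_s\ \ (1\le s\le k-1),\qquad j_0\to j_k .
\]
Multiply \eqref{eq:AD} by the weights of the roots, and sum over the roots. On the right, drop the conditions that the first and last paths avoid the others. This gives
\[
Z_{[0,k]}\prod_{s=0}^k x_{i_sj_s}\ \le\ x_{i_0i_k}\,x_{j_0j_k}\,Z_{[1,k-1]}\prod_{s=1}^{k-1}x_{i_sj_s},
\]
which is \eqref{eq:star}.

\subsubsection*{Conclusion}
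Assume that $u_1,\dots,u_k\le u$, since otherwise \eqref{eq:goal} holds. For $1\le m\le k+1$ let
\[
q_m=\frac{\sin((m+1)\theta)}{2\cos\theta\,\sin(m\theta)}>0,
\qquad\text{so that}\quad q_1=1,\quad q_m=1-\frac{u}{q_{m-1}}\ \ (m\ge2) .
\]
Let $I$ be an interval with $m$ elements, and let $I'$ and $I''$ be obtained by removing one and two elements from the same end. We show by induction on $m$ that $Z_I\ge q_mZ_{I'}>0$. This is clear for $m=1$. For $m\ge2$, the event that the two paths at that end meet has probability at most $u$, and it is independent of the paths indexed by $I''$. Hence
\[
Z_I\ \ge\ Z_{I'}-uZ_{I''}\ \ge\ \Big(1-\frac u{q_{m-1}}\Big)Z_{I'}=q_mZ_{I'} .
\]
Apply this at one end of $[0,k]$ and then at the other. Since $(k+2)\theta=\pi-k\theta$, we get
\[
\frac{Z_{[0,k]}}{Z_{[1,k-1]}}\ \ge\ q_{k+1}q_k
=u\,\frac{\sin((k+2)\theta)}{\sin(k\theta)}=u .
\]
Now \eqref{eq:star} gives $u_0\ge u$. This proves \eqref{eq:goal}, and the lemma. \qed

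\end{document}
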